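\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title[A normal form for special $\Omega$-surfaces]{A normal form for $\Omega$-surfaces with a linear conserved quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burstall, Hertrich-Jeromin, Pember and Rossman characterised isothermic, Guichard and $L$-isothermic surfaces as $\Omega$-surfaces with a linear conserved quantity. We give a short, self-contained proof in which all three characterisations come from one normal form of the gauge potential. Neither isothermic sphere congruences nor their Christoffel dual lifts are needed. The same device yields the B\"acklund-type transformation of linear Weingarten surfaces.
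\end{abstract}

\maketitle

\section{Introduction}
The $\Omega$-surfaces of Demoulin~\cite{D} form a Lie sphere invariant class that contains the isothermic, Guichard and $L$-isothermic surfaces. Clarke~\cite{Cl} and Pember~\cite{P} describe an $\Omega$-surface by a closed $\mathfrak{o}(4,2)$-valued 1-form $\eta$. This form is given only up to gauge, and the connections $d+t\eta^{mid}$ of a preferred representative make up the middle pencil.

Adapting a method of Burstall and Santos~\cite{BS}, the authors of~\cite{BHPR} located the three subclasses among the $\Omega$-surfaces whose middle pencil has a parallel section $p(t)=p_0+tp_1$. Their main result, \cite[Theorems 5.3, 5.7 and 5.11]{BHPR}, is that one obtains exactly
\begin{itemize}
\item the isothermic surfaces when $(p(t),p(t))$ is a non-zero constant;
\item the non-channel Guichard surfaces when $(p(t),p(t))$ has degree one and non-zero constant term;
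\item the $L$-isothermic surfaces when $(p(t),p(t))=0$.
\end{itemize}
The result is surveyed in~\cite{FHP}, discretised in~\cite{BCHPR} and applied in~\cite{CPR}. Its proof in~\cite{BHPR} starts from the structure theory of~\cite{P}: special lifts of the curvature spheres, Demoulin's pair of possibly complex isothermic sphere congruences, and their Christoffel dual lifts. These are used to decide when a change of gauge lowers the degree of $p$. Each class then needs its own argument in both directions, that for Guichard surfaces passing through a further gauge transformation depending on $t$.

Here we dispense with these steps. Given a lift $\nu$ of an enveloped sphere congruence with $(\nu,p_0)=-1$, we gauge by $\nu\wedge p_1$. Linear algebra alone then gives
\[ \eta=\chi+k\,\nu\wedge d\nu,\qquad \chi p_0=0,\qquad\text{where}\quad (p(t),p(t))=|p_0|^2-2kt. \]
Conversely, such an $\eta$ has the conserved quantity $p_0+tk\nu$. It only remains to read the equation $d\eta=0$. For $k=0$ it asks for conformal curvature line coordinates, by a calculation that does not see whether $p_0$ is null. This settles the isothermic and $L$-isothermic cases together. For $k|p_0|^2\neq0$, one formula expresses the curvature of the connections that define Guichard surfaces in terms of $d\eta$.

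Instances of the normal form already occur in~\cite{BHPR}, in the proof of Proposition~4.6 and in Section~5.2, where they come after the structure theory. Our contribution is to reach the normal form directly from the definitions and to let it replace that theory. We work under the hypotheses of~\cite{BHPR}, including Lorentzian conformal geometries, and quote no result on $\Omega$-surfaces without proof. The argument is complete at the end of Section~\ref{sec:type1}. Section~\ref{sec:trafo} is a supplement on Darboux transforms and linear Weingarten surfaces.

\section{Preliminaries}
Let $\Sigma$ be a connected surface. Bivectors act on $\R^{4,2}$ as skew-symmetric maps by $(x\wedge y)w=(x,w)y-(y,w)x$, so that $[\xi,x\wedge y]=\xi x\wedge y+x\wedge\xi y$. For vector-valued 1-forms $\theta,\theta'$ and bivector-valued 1-forms $A,B$ we put
\begin{align*}
\theta\curlywedge\theta'(X,Y)&=\theta(X)\wedge\theta'(Y)-\theta(Y)\wedge\theta'(X),\\
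[A\wedge B](X,Y)&=[A(X),B(Y)]-[A(Y),B(X)].
\end{align*}

\subsection{Legendre maps}
Throughout, $f$ is an umbilic-free Legendre map (see~\cite{Ce}). This means that $f$ is a null rank 2 subbundle of $\Sigma\times\R^{4,2}$ whose sections have derivatives in $f^\perp$, and that locally there are curvature line coordinates $(u,v)$ and a frame $\sigma_1,\sigma_2$ of $f$, spanning the curvature spheres, with
\[ \sigma_{1,u},\,\sigma_{2,v}\in f\qquad\text{and}\qquad\sigma_{1,v},\,\sigma_{2,u}\notin f \]
at each point. The rank 2 bundle $f^\perp/f$ is positive definite, and
\[ (\sigma_{1,v},\sigma_{2,u})=-(\sigma_1,\sigma_{2,uv})=(\sigma_{1,u},\sigma_{2,v})=0. \]
Thus $\sigma_{1,v},\sigma_{2,u}$ give an orthogonal frame of $f^\perp/f$. It follows that $(\sigma_u,\sigma'_v)=0$ for all $\sigma,\sigma'\in\Gamma f$, and that
\begin{equation}\label{eq:indep}
x_1\,d\sigma_1+x_2\,d\sigma_2\equiv0\bmod f\quad\Longrightarrow\quad x_1=x_2=0.
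\end{equation}
In particular, $f$ has no non-zero constant section.

\subsection{Symmetry breaking}
Let $w:\Sigma\to\R^{4,2}$ be nowhere orthogonal to $f$. It determines bundles of ranks 1 and 3,
\[ \Lambda_w:=f\cap w^\perp\quad\text{and}\quad W_w:=f^\perp\cap w^\perp. \]
A partition of unity provides $\nu\in\Gamma f$ with $(\nu,w)=-1$.

\begin{lemma}\label{lem:alg}
An element $\xi$ of $f\wedge f^\perp$ annihilates $w$ if and only if $\xi\in\Lambda_w\wedge W_w$.
\end{lemma}
\begin{proof}
Let $\lambda$ span $\Lambda_w$. As $f=\langle\lambda,\nu\rangle$ and $f^\perp=W_w\oplus\langle\nu\rangle$, we can write $\xi=\lambda\wedge x+\nu\wedge y$ with $x,y\in W_w$. Then $\xi w=-y$.
\end{proof}

If $w$ is constant then, wherever $\Lambda_w=\langle\lambda\rangle$ immerses, $W_w$ is the derived bundle $\Lambda_w^{(1)}=\langle\lambda,\lambda_u,\lambda_v\rangle$. For a constant non-null vector $\pp$, the map $\Lambda_\pp$ is the surface with Legendre lift $f$ in the conformal geometry $\langle\pp\rangle^\perp$. This geometry is Riemannian for timelike $\pp$ and Lorentzian for spacelike $\pp$.

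A space form is specified by orthogonal non-zero vectors $\pp,\qq$ with $|\pp|^2=\pm1$. We say that $f$ \emph{projects} to it if $f$ has a frame $\ff,\ft$ with
\[ (\ff,\qq)=(\ft,\pp)=-1,\qquad(\ff,\pp)=(\ft,\qq)=0, \]
that is, if the pairing of $f$ with $\langle\pp,\qq\rangle$ is everywhere non-degenerate. Then $\ff$ is a possibly singular surface in the space form, with tangent planes $\ft$. Where $\ff$ immerses, its principal curvatures are given by $\ft_u=-\kappa_1\ff_u$ and $\ft_v=-\kappa_2\ff_v$, and we may take $\sigma_i=\ft+\kappa_i\ff$.

\subsection{$\Omega$-surfaces}
The \emph{quadratic differential} of $\eta\in\Omega^1(f\wedge f^\perp)$ is
\[ q_\eta(X,Y):=\operatorname{tr}\big(f\to f,\ \sigma\mapsto\eta(X)d_Y\sigma\big). \]
It is linear in $\eta$, and for $\sigma\in\Gamma f$ and $\theta\in\Omega^1(f^\perp)$ we have
\begin{equation}\label{eq:q}
q_{\sigma\wedge\theta}(X,Y)=-(\theta(X),d_Y\sigma).
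\end{equation}
Moreover $\eta\sigma=0$ for each $\sigma\in\Gamma f$, which differentiates to
\begin{equation}\label{eq:deta}
d\eta(X,Y)\sigma=\eta(X)d_Y\sigma-\eta(Y)d_X\sigma.
\end{equation}

A \emph{potential} is a closed $\eta\in\Omega^1(f\wedge f^\perp)$, and its \emph{gauge orbit} consists of the potentials $\eta-d\tau$ with $\tau\in\Gamma(\wedge^2f)$. A potential with everywhere\footnote{In~\cite{BHPR} non-degeneracy is required on a dense open set, and the signature is assumed constant throughout. Together these give our condition.} non-degenerate $q_\eta$ makes $f$ an \emph{$\Omega$-surface}. A potential is \emph{middle} if it takes values in
\[ \langle\sigma_1\wedge\sigma_{1,v},\ \sigma_2\wedge\sigma_{2,u},\ \sigma_1\wedge\sigma_2\rangle. \]
This is the condition $\eta_{\mathfrak m}\in\Omega^1(\wedge^2f)$ of~\cite{P,BHPR}, written in our frame. The next lemma and its argument are from~\cite[Section 3]{P}; the lemma is what makes the middle pencil well defined.

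\begin{lemma}\label{lem:mid}
Each gauge orbit contains exactly one middle potential. Locally it is
\begin{equation}\label{eq:mid}
\eta^{mid}=\alpha_1\,\sigma_1\wedge d\sigma_1+\alpha_2\,\sigma_2\wedge d\sigma_2+\omega\,\sigma_1\wedge\sigma_2
\end{equation}
for functions $\alpha_i$ and a 1-form $\omega$. Every member of the orbit has quadratic differential $-\alpha_2|\sigma_{2,u}|^2du^2-\alpha_1|\sigma_{1,v}|^2dv^2$.
\end{lemma}
\begin{proof}
For a potential $\eta$, equation~\eqref{eq:deta} gives $\eta(\partial_u)\sigma_{1,v}=0=\eta(\partial_v)\sigma_{2,u}$. Hence $\eta\equiv\sum a_{ij}\,\sigma_i\wedge d\sigma_j$ modulo $\wedge^2f$. Modulo $f\wedge\R^{4,2}$ we then have $0=d\eta\equiv(a_{12}+a_{21})\,d\sigma_1\curlywedge d\sigma_2$, so $a_{21}=-a_{12}$. Therefore $\eta-d\tau$ is middle exactly when $\tau=a_{12}\,\sigma_1\wedge\sigma_2$. Being unique, this $\tau$ is globally defined. We obtain~\eqref{eq:mid} with $\alpha_i=a_{ii}$, and~\eqref{eq:q} gives the stated value of $q_\eta$.
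\end{proof}

\section{Linear conserved quantities}
A polynomial $p(t)=p_0+tp_1$ with coefficients $p_i:\Sigma\to\R^{4,2}$ is \emph{conserved} by a potential $\eta$ if $(d+t\eta)p(t)=0$ for all $t$, that is, if
\begin{equation}\label{eq:cons}
dp_0=0,\qquad dp_1+\eta p_0=0,\qquad\eta p_1=0.
\end{equation}

\begin{definition}[\cite{BHPR}]
We call $f$ a special $\Omega$-surface of type 1, with conserved quantity $p$, if $p$ has degree one and is conserved by a middle potential whose quadratic differential is non-degenerate.
\end{definition}

\begin{lemma}\label{lem:top}
Let $p=p_0+tp_1\neq0$ be conserved by the middle potential of an $\Omega$-surface. Then $f$ is nowhere orthogonal to $p_0$, and
\begin{equation}\label{eq:top}
p_1=-\alpha_1(\sigma_1,p_0)\,\sigma_1-\alpha_2(\sigma_2,p_0)\,\sigma_2.
\end{equation}
In particular, $p_0\neq0$ and $p_1$ is a nowhere zero section of $f$.
\end{lemma}
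\begin{proof}
By Lemma~\ref{lem:mid}, the $\alpha_i$ have no zeros. For a vector $w$, with $y_i:=(\sigma_i,w)$,
\[ \eta^{mid}w=\sum_i\alpha_i\big(y_i\,d\sigma_i-(d\sigma_i,w)\sigma_i\big)+\omega\,(y_1\sigma_2-y_2\sigma_1). \]
If this vanishes then $y_i=0$ by~\eqref{eq:indep}, and so also $(d\sigma_i,w)=0$. Thus $w$ is orthogonal to $f^\perp$, that is, $w\in f$. In particular, $p_1\in\Gamma f$.

Now take $w=p_0$. Modulo $f$, the equation $dp_1+\eta^{mid}p_0=0$ gives~\eqref{eq:top}, again by~\eqref{eq:indep}. What is left of that equation is the homogeneous linear system
\[ 2\alpha_1\,dy_1=-y_1\,d\alpha_1-y_2\,\omega,\qquad 2\alpha_2\,dy_2=-y_2\,d\alpha_2+y_1\,\omega. \]
Hence the set where $y_1=y_2=0$, that is, where $f\perp p_0$, is open and closed. If it were all of $\Sigma$, we would have $p_1=0$ and $\eta^{mid}p_0=0$. Then $p_0$ would be a constant section of $f$, forcing $p=0$.
\end{proof}

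Suppose that $\eta$ is any potential, $p_0$ is constant and $p_1\in\Gamma f$. Then~\eqref{eq:cons} reduces to $dp_1+\eta p_0=0$. When this holds, $(p(t),p(t))=|p_0|^2+2t(p_0,p_1)$ has constant coefficients, because $\eta$ is skew-symmetric. For any $\tau:\Sigma\to\wedge^2\R^{4,2}$, the substitution
\begin{equation}\label{eq:gauge}
(\eta,\,p_1)\longmapsto(\eta-d\tau,\ p_1+\tau p_0)
\end{equation}
changes neither $dp_1+\eta p_0$ nor $(p_0,p_1)$. For $\tau\in\Gamma(\wedge^2f)$ it also keeps $p_1$ in $f$. So it carries such conserved quantities through the gauge orbit, preserving $p(0)$ and $(p(t),p(t))$.

From here on we write $\Lambda$ and $W$ for $\Lambda_{p_0}$ and $W_{p_0}$.

\begin{proposition}[Normal form]\label{prop:nf}
For $p_0\in\R^{4,2}$ and $k\in\R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is a special $\Omega$-surface of type 1 with a conserved quantity $p$ such that $p(0)=p_0$ and $(p(t),p(t))=|p_0|^2-2kt$;
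\item $f$ is nowhere orthogonal to $p_0$, and there are $\nu\in\Gamma f$ with $(\nu,p_0)=-1$ and $\chi\in\Omega^1(\Lambda\wedge W)$ such that
\[ \eta=\chi+k\,\nu\wedge d\nu \]
is closed and $q_\eta$ is non-degenerate.
\end{enumerate}
In this case any $\nu\in\Gamma f$ with $(\nu,p_0)=-1$ can be used in (ii).
\end{proposition}
\begin{proof}
Since $(\nu\wedge d\nu)p_0=-d\nu$, Lemma~\ref{lem:alg} shows that a potential has the form in~(ii) exactly when $\eta p_0=-k\,d\nu$, that is, when it conserves $p_0+tk\nu$.

Assume (i). By Lemma~\ref{lem:top}, $p_1\in\Gamma f$ and $f$ is nowhere orthogonal to $p_0$. Choose any $\nu$ and apply~\eqref{eq:gauge} with $\tau=\nu\wedge p_1$. As $\tau p_0=k\nu-p_1$, the new potential conserves $p_0+tk\nu$. Conversely, assume (ii) and use~\eqref{eq:gauge} to carry $p_0+tk\nu$ to the middle potential. The result has degree one by Lemma~\ref{lem:top}.
\end{proof}

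\section{Special $\Omega$-surfaces of type 1}\label{sec:type1}
We now interpret condition (ii), beginning with $k=0$. Let $\lambda$ be a local frame of $\Lambda$. The conformal class of $(d\lambda,d\lambda)=E\,du^2+G\,dv^2$ does not depend on this choice.

\begin{lemma}\label{lem:k0}
If $f$ is nowhere orthogonal to $p_0$, the following are equivalent:
\begin{enumerate}[(a)]
\item there is a closed $\chi\in\Omega^1(\Lambda\wedge W)$ with $q_\chi$ non-degenerate;
\item $\Lambda$ immerses, and there is a closed $\chi\in\Omega^1(\Lambda\wedge\Lambda^{(1)})$ that is not identically zero;
\item $\Lambda$ immerses, and there is a quadratic form $Q$ on $\Sigma$ that near each point equals $\pm(du^2-dv^2)$ in curvature line coordinates with $E=G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\chi=\lambda\wedge\theta$, so that $q_\chi(X,Y)=-(\theta(X),d_Y\lambda)$. If this is non-degenerate then $\Lambda$ immerses, so (a) implies (b).

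Let $\Lambda$ immerse. By the same formula, $\chi\mapsto q_\chi$ is a bijection from $\Omega^1(\Lambda\wedge W)$ to the bilinear forms on $T\Sigma$. A closed $\chi$ has diagonal $q_\chi$ by Lemma~\ref{lem:mid}, so we need only consider $\chi=\lambda\wedge(A\lambda_u\,du+B\lambda_v\,dv)$. Here
\[ d\chi(\partial_u,\partial_v)=(A+B)\,\lambda_u\wedge\lambda_v+\lambda\wedge\big((B\lambda_v)_u-(A\lambda_u)_v\big). \]
Now $\lambda_{uv}$ lies in $W$, because $(\lambda_{uv},\sigma)=-(\lambda_u,\sigma_v)=0$ for $\sigma\in\Gamma f$. Hence $\lambda_{uv}\equiv\frac{E_v}{2E}\lambda_u+\frac{G_u}{2G}\lambda_v$ modulo $\Lambda$, and $\chi$ is closed if and only if
\begin{equation}\label{eq:closed}
B=-A,\qquad(AE)_v=0=(AG)_u.
\end{equation}
In that case $q_\chi=-AE\,du^2+AG\,dv^2$.

Assume (b). By~\eqref{eq:closed}, a zero of $A$ spreads along both families of coordinate lines. So the zero set of $\chi$ is open and closed, hence empty. The coordinates $\int\sqrt{|AE|}\,du$ and $\int\sqrt{|AG|}\,dv$ then give (c) with $Q=q_\chi$. Finally, given (c), the form $\chi$ with $q_\chi=Q$ has $B=-A$ and $AE=AG=\mp1$. It satisfies~\eqref{eq:closed}, which gives (a).
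\end{proof}

\subsection{Isothermic surfaces}
Let $p_0=\pp$ be non-null. Then (b) is the definition of an isothermic surface $\Lambda$ in $\langle\pp\rangle^\perp$ used in~\cite{BS,BHPR}, and (c) is the classical one. Since (a) is Proposition~\ref{prop:nf}(ii) for $k=0$, we have the first characterisation.

\begin{theorem}\label{thm:iso}
Let $\pp$ be non-null. Then $f$ is the Legendre lift of an isothermic surface in $\langle\pp\rangle^\perp$ if and only if it is a special $\Omega$-surface of type 1 with a conserved quantity $p$ such that $p(0)=\pp$ and $(p(t),p(t))$ is constant.
\end{theorem}

\subsection{Guichard surfaces}
Again let $p_0=\pp$ be non-null, and let $f$ be nowhere orthogonal to $\pp$. A sphere congruence enveloped by $\Lambda$ is a bundle $V$ of signature $(3,1)$ with $W\le V\le\langle\pp\rangle^\perp$. Write $d=\mathcal D+\cN$, where the connection $\mathcal D$ preserves $V$ and $V^\perp$, and $\cN\in\Omega^1(V\wedge V^\perp)$. We use the definition of~\cite[Section 5.2]{BHPR}, which comes from Burstall and Calderbank's theory of M\"obius flat surfaces (see~\cite{BC}).

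\begin{definition}
$\Lambda$ is a Guichard surface if there are an enveloped sphere congruence $V$ and\footnote{In~\cite{BHPR}, $\Lambda^{(1)}$ stands in place of $W$. The two agree where $\Lambda$ immerses, and with $W$ the definition also covers singular points.} $\chi^V\in\Omega^1(\Lambda\wedge W)$ such that all the connections
\[ d^V_t=\mathcal D+t\cN+(t^2-1)\chi^V,\qquad t\in\R, \]
are flat. It is called non-channel if, for such a choice, the following form is non-degenerate:
\[ q^\Lambda(X,Y)=2\operatorname{tr}\big(\chi^V(X)\mathcal D_Y|_\Lambda\big)+\operatorname{tr}\big(\cN(X)\cN(Y)|_{V^\perp}\big). \]
\end{definition}

Since $W^\perp=f\oplus\langle\pp\rangle$, the enveloped sphere congruences are exactly the bundles $V=\langle\pp,\nu\rangle^\perp$ with $\nu\in\Gamma f$ and $(\nu,\pp)=-1$. Fix one, take any $\chi^V\in\Omega^1(\Lambda\wedge W)$, and set
\[ k:=-|\pp|^2,\qquad\nn:=\pp-k\nu,\qquad\eta:=2\chi^V+k\,\nu\wedge d\nu. \]
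Then $\pp,\nn$ is an orthogonal frame of $V^\perp$ with $|\nn|^2=k$, and $d\nn=-k\,d\nu$ takes values in $V$. Hence
\[ \cN=-\nn\wedge d\nu,\qquad d\cN=[\cN\wedge\cN]=k\,d\nu\curlywedge d\nu. \]
The bundle $\Lambda\wedge W$ is abelian, so $[\chi^V\wedge\chi^V]=0$. Using in turn $\chi^V\nn=0$, equation~\eqref{eq:deta} and $(d\nu\curlywedge d\nu)\nu=0$, we find
\begin{align*}
[\cN\wedge\chi^V](X,Y)&=\nn\wedge\big(\chi^V(Y)d_X\nu-\chi^V(X)d_Y\nu\big)\\
&=-\nn\wedge\big(d\chi^V(X,Y)\nu\big)=-\tfrac12\,\nn\wedge\big(d\eta(X,Y)\nu\big).
\end{align*}
The curvature of $d^V_t=d+(t-1)\cN+(t^2-1)\chi^V$ is therefore
\begin{align*}
R_t&=(t-1)\,d\cN+\tfrac12(t-1)^2[\cN\wedge\cN]+(t^2-1)\big(d\chi^V+(t-1)[\cN\wedge\chi^V]\big)\\
&=\tfrac12(t^2-1)\big(d\eta-(t-1)\,\nn\wedge(d\eta\,\nu)\big).
\end{align*}
This polynomial in $t$ vanishes identically if and only if $d\eta=0$.

Next, $\cN\Lambda=0$, so the first term of $q^\Lambda$ is $q_{2\chi^V}$. Also $\cN\pp=0$ and $\cN(X)\cN(Y)\nn=-k(d_X\nu,d_Y\nu)\nn$, so the second term is $q_{k\nu\wedge d\nu}$ by~\eqref{eq:q}. Thus $q^\Lambda=q_\eta$.

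Consequently, $\Lambda$ is a non-channel Guichard surface exactly when Proposition~\ref{prop:nf}(ii) holds with $k=-|\pp|^2$. Any other non-zero $k$ is reached by multiplying $\eta$ by a constant. This proves the second characterisation.

\begin{theorem}\label{thm:gui}
Let $\pp$ be non-null. Then $f$ is the Legendre lift of a non-channel Guichard surface in $\langle\pp\rangle^\perp$ if and only if it is a special $\Omega$-surface of type 1 with a conserved quantity $p$ such that $p(0)=\pp$ and $(p(t),p(t))$ has degree one.
\end{theorem}

\subsection{$L$-isothermic surfaces}
Let $p_0=\qq$ be null and non-zero, so that it defines a Laguerre geometry. Choose any $\pp\perp\qq$ with $|\pp|^2=-1$; the resulting space form is $\R^3$. The null vectors of $\langle\pp,\qq\rangle^\perp$ are the multiples of $\qq$. So $f$ projects exactly when it nowhere contains $\qq$ or, since $f$ is maximal isotropic, when it is nowhere orthogonal to $\qq$.

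In that case $\Lambda$ is spanned by $\ft=n+\pp+(n,x)\qq$, where $x$ is the surface in $\R^3$ and $n$ is its unit normal. Hence $(d\ft,d\ft)=(dn,dn)$ is the third fundamental form. Condition (c) of Lemma~\ref{lem:k0} now asks for curvature line coordinates that are conformal for the third fundamental form and fit together to give a quadratic differential. This is the definition of an $L$-isothermic surface in~\cite{MN} and~\cite[Section 5.3]{BHPR}. Proposition~\ref{prop:nf} with $k=0$ therefore gives the last characterisation.

\begin{theorem}\label{thm:liso}
Let $\qq\neq0$ be null. Then $f$ is the Legendre lift of an $L$-isothermic surface in the Laguerre geometry of $\qq$ if and only if it is a special $\Omega$-surface of type 1 with a conserved quantity $p$ such that $p(0)=\qq$ and $(p(t),p(t))=0$.
\end{theorem}

\section{Transformations}\label{sec:trafo}
Applied to a moving vector, Lemma~\ref{lem:alg} also recovers the results of~\cite{BHPR} that suitable Darboux transforms preserve the three classes and the linear Weingarten condition. We do not revisit the comparison made there with the classical transformations.

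\subsection{Darboux transforms}
Let $\eta$ be the middle potential of an $\Omega$-surface $f$. Let $m\neq0$, and let $\hat\sigma$ be a null parallel section of $d+m\eta$ such that the functions $z_i:=(\sigma_i,\hat\sigma)$ have no zeros. The corresponding \emph{Darboux transform} is $\hat f:=\langle\sigma_0,\hat\sigma\rangle$, where $\sigma_0:=z_2\sigma_1-z_1\sigma_2$ spans $\Lambda_{\hat\sigma}$.

Both $d\hat\sigma=-m\eta\hat\sigma$ and $d\sigma_0$ take values in $W_{\hat\sigma}=f^\perp\cap\hat f^\perp$. The quotient $W_{\hat\sigma}/\Lambda_{\hat\sigma}$ is identified with both $f^\perp/f$ and $\hat f^\perp/\hat f$, and there
\[ d\sigma_0\equiv z_2\,d\sigma_1-z_1\,d\sigma_2,\qquad d\hat\sigma\equiv-m(\alpha_1z_1\,d\sigma_1+\alpha_2z_2\,d\sigma_2). \]
So $\hat f$ is a Legendre map, whose umbilics are the zeros of $\alpha_1z_1^2+\alpha_2z_2^2$. The potential that we give it below is the usual one (cf.~\cite{Cl,P}).

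\begin{proposition}\label{prop:darb}
If $\hat f$ is umbilic-free then it is an $\Omega$-surface. Each $p=p_0+tp_1$ that is conserved by $\eta$ and has $p(m)\perp\hat\sigma$ gives rise, linearly, to a quantity $\hat p=p_0+t\hat p_1$ that is conserved by the middle potential of $\hat f$ and has $(\hat p(t),\hat p(t))=(p(t),p(t))$.
\end{proposition}
\begin{proof}
Choose $\sigma\in\Gamma f$ with $(\sigma,\hat\sigma)=-1$; then $d\sigma$ also takes values in $W_{\hat\sigma}$. The form $\xi:=\eta-\frac1m\sigma\wedge d\hat\sigma$ annihilates $\hat\sigma$, so it takes values in $\Lambda_{\hat\sigma}\wedge W_{\hat\sigma}$ by Lemma~\ref{lem:alg}. With $\tau:=\frac1m\sigma\wedge\hat\sigma$, it follows that
\[ \hat\eta:=\eta-d\tau=\xi+\tfrac1m\,\hat\sigma\wedge d\sigma \]
is a potential of $\hat f$. Differentiating $(\sigma,d\hat\sigma)=0$ shows that $(d_X\sigma,d_Y\hat\sigma)$ is symmetric, so $q_{\hat\eta}=q_\eta$ by~\eqref{eq:q}.

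Now apply~\eqref{eq:gauge} with this $\tau$. The new coefficient $p_1+\tau p_0$ lies in $f+\langle\hat\sigma\rangle$, and its inner product with $\hat\sigma$ is $\frac1m(p(m),\hat\sigma)=0$. Hence it lies in $\hat f$. A second application of~\eqref{eq:gauge} takes us to the middle potential of $\hat f$.
\end{proof}

By Theorems~\ref{thm:iso}, \ref{thm:gui} and~\ref{thm:liso}, these transforms preserve each of the three classes.

\subsection{Linear Weingarten surfaces}
Let $f$ project to an immersion $\ff$ in the space form of $\pp,\qq$. Suppose that $\ff$ is a non-tubular linear Weingarten surface, that is, for constants $a,b,c$,
\begin{equation}\label{eq:lw}
a\kappa_1\kappa_2+b(\kappa_1+\kappa_2)+c=0,\qquad b^2\neq ac.
\end{equation}
Following~\cite[Section 6.1]{BHPR}, which builds on~\cite{BHR}, put
\begin{gather*}
\eta_0:=c\,\ff\wedge d\ff-b(\ff\wedge d\ft+\ft\wedge d\ff)+a\,\ft\wedge d\ft,\\
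p:=\pp+t(a\ft-b\ff),\qquad p':=\qq+t(c\ff-b\ft).
\end{gather*}
Then $d\eta_0=(a\kappa_1\kappa_2+b(\kappa_1+\kappa_2)+c)\,d\ff\curlywedge d\ff=0$, and $\eta_0$ conserves $p$ and $p'$. By~\eqref{eq:q}, the eigenvalues of $q_{\eta_0}$ relative to $(d\ff,d\ff)$ are $-(a\kappa_i^2+2b\kappa_i+c)$. Their product is $(ac-b^2)(\kappa_1-\kappa_2)^2\neq0$, so $f$ is an $\Omega$-surface. Carry $p,p'$ to the middle potential $\eta$ by~\eqref{eq:gauge}. Their Gram matrix remains
\begin{equation}\label{eq:gram}
\begin{pmatrix}|\pp|^2&0\\0&|\qq|^2\end{pmatrix}-2t\begin{pmatrix}a&-b\\-b&c\end{pmatrix}.
\end{equation}

Let $\hat f$ be an umbilic-free Darboux transform with $\hat\sigma$ orthogonal to $P:=\langle p(m),p'(m)\rangle$. Proposition~\ref{prop:darb} gives conserved quantities $\hat p,\hat p'$ with the same constant terms and the same Gram matrix. Lemma~\ref{lem:top}, applied to their linear combinations, shows that $\hat f$ projects to the same space form. Where $\hat\ff$ immerses, use the frame $\hat\ft+\hat\kappa_i\hat\ff$ in~\eqref{eq:top} and compare with~\eqref{eq:gram}:
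\[ a=\sum_i\hat\alpha_i,\qquad-b=\sum_i\hat\alpha_i\hat\kappa_i,\qquad c=\sum_i\hat\alpha_i\hat\kappa_i^2. \]
Therefore
\[ a\hat\kappa_1\hat\kappa_2+b(\hat\kappa_1+\hat\kappa_2)+c=\sum_i\hat\alpha_i(\hat\kappa_i-\hat\kappa_1)(\hat\kappa_i-\hat\kappa_2)=0. \]

Finally we count the pairs $(m,\langle\hat\sigma\rangle)$ near a point $o\in\Sigma$. By~\eqref{eq:mid}, $\eta(\partial_u)$ and $\eta(\partial_v)$ commute, so $d+m\eta$ is a flat metric connection. It is thus enough to choose a null line in $P^\perp$ at $o$. For all large $|m|$ of a suitable sign, \eqref{eq:gram} at $t=m$ is non-degenerate and not negative definite. Then $P^\perp$ has signature $(3,1)$ or $(2,2)$, and its null lines form a non-singular quadric surface. We must discard the lines with $z_1z_2(\alpha_1z_1^2+\alpha_2z_2^2)=0$. Each of them is orthogonal to one of at most four fixed non-zero vectors of $f(o)$. Since $P\cap f=\{0\}$, they lie in at most four plane sections of the quadric. Two parameters remain for each such $m$, and we recover~\cite[Theorem 6.20]{BHPR}.

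\begin{theorem}
Near each point, an umbilic-free surface satisfying~\eqref{eq:lw} has a 3-parameter family of Darboux transforms that project to the same space form and, where they immerse, satisfy~\eqref{eq:lw} with the same constants.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BC} F.E. Burstall and D.M.J. Calderbank, \emph{Conformal submanifold geometry I--III}, arXiv:1006.5700.

\bibitem{BCHPR} F.E. Burstall, J. Cho, U. Hertrich-Jeromin, M. Pember and W. Rossman, \emph{Discrete $\Omega$-nets and Guichard nets via discrete Koenigs nets}, Proc. London Math. Soc. \textbf{126} (2023); arXiv:2008.01447.

\bibitem{BHPR} F.E. Burstall, U. Hertrich-Jeromin, M. Pember and W. Rossman, \emph{Polynomial conserved quantities of Lie applicable surfaces}, Manuscripta Math. \textbf{158} (2019), 505--546; arXiv:1707.01713.

\bibitem{BHR} F.E. Burstall, U. Hertrich-Jeromin and W. Rossman, \emph{Lie geometry of linear Weingarten surfaces}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 413--416.

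\bibitem{BS} F.E. Burstall and S.D. Santos, \emph{Special isothermic surfaces of type $d$}, J. London Math. Soc. \textbf{85} (2012), 571--591.

\bibitem{Ce} T.E. Cecil, \emph{Lie sphere geometry}, second edition, Springer, New York, 2008.

\bibitem{CPR} J. Cho, M. Pember and W. Rossman, \emph{Special cases of the discretization principle via permutability}, arXiv:2603.21870.

\bibitem{Cl} D.J. Clarke, \emph{Integrability in submanifold geometry}, PhD thesis, University of Bath, 2012.

\bibitem{D} A. Demoulin, \emph{Sur les surfaces $R$ et les surfaces $\Omega$}, C. R. Acad. Sci. Paris \textbf{153} (1911), 590--593 and 705--707.

\bibitem{FHP} A. Fuchs, U. Hertrich-Jeromin and M. Pember, \emph{Symmetry breaking in geometry}, arXiv:2206.13401.

\bibitem{MN} E. Musso and L. Nicolodi, \emph{The Bianchi--Darboux transform of $L$-isothermic surfaces}, Internat. J. Math. \textbf{11} (2000), 911--924.

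\bibitem{P} M. Pember, \emph{Lie applicable surfaces}, Comm. Anal. Geom. \textbf{28} (2020); arXiv:1606.07205.

\end{thebibliography}

\end{document}
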